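\documentclass[a4paper,oneside]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{calc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mi}{\mathit}
\newcommand{\seg}[2]{\mathopen{]}#1,#2\mathclose{[}}

\begin{document}

\title{A Short Proof of Undecidability for Affine Geometries with a Unary Predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Tarski, the real plane with its \emph{betweenness} relation $\beta$ has a decidable first-order theory. Aiello and van Benthem conjectured that decidability survives the addition of arbitrary unary predicates. Kuusisto, Meyers and Virtema refuted the conjecture by showing that for $n\geq 2$, the first-order theory of the monadic expansions of $(\R^n,\beta)$ is $\Pi^1_1$-hard. We give a short proof of this theorem, with a single predicate. A cell of the tiling grid is represented by a \emph{segment}, and its tile by the number of points of the predicate on that segment. No intersection points, parallels or coordinates have to be defined. The same construction yields the lower bounds of these authors for substructures $(T,\beta)$, $T\subseteq\R^n$, and for finite predicates. It does so under a weaker hypothesis: it suffices that $T$ is not collinear and has a point between any two of its points.
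\end{abstract}

\section{Introduction}

A basic question about a decidable theory is how far its language can be enriched before decidability is lost. This article concerns that question for Tarski's elementary geometry \cite{Tarski,TarskiGivant}. The affine part of this geometry has one primitive notion, the \emph{betweenness} relation $\beta$, where $\beta(x,y,z)$ says that $y$ lies on the closed segment from $x$ to $z$.

The first-order theory of $(\R^2,\beta)$ is decidable \cite{Tarski}. Aiello and van Benthem \cite{AvB} conjectured the same for its monadic $\Pi^1_1$-theory, that is, for the first-order theory of its expansions by unary predicates. Kuusisto, Meyers and Virtema \cite{KMV12} refuted the conjecture with the following results, of which the first is their main theorem.
\begin{enumerate}
\item For every $n\geq 2$, the monadic $\Pi^1_1$-theory of $(\R^n,\beta)$ is $\Pi^1_1$-hard.
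\item If $T\subseteq\R^n$ \emph{extends linearly in $2D$} (see Section~\ref{sec:structures}), then the monadic $\Pi^1_1$-theory of $(T,\beta)$ is $\Sigma^0_1$-hard.
\item For the same sets $T$, the weak monadic $\Pi^1_1$-theory of $(T,\beta)$ is $\Pi^0_1$-hard.
\end{enumerate}
In the journal version \cite{KMV13}, they showed that one predicate suffices.

We prove all three results, with one predicate, from a single construction. Put points $a_0,a_1,\dots$ on one side of a triangle and points $b_0,b_1,\dots$ on another side. To record that tile number $k$ occupies position $(i,j)$, mark $k$ points on the segment from $a_i$ to $b_j$, avoiding all the other such segments. The predicate consists of the points $a_i$, the points $b_j$ and the marked points. A first-order formula reads off a tile by counting, and passes to a neighbouring position by replacing $a_i$ or $b_j$ with the next point on its side.

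The proofs in \cite{KMV12,KMV13} represent a position of the grid by a \emph{point}, at which two lines cross. They develop a theory of $\omega$-like sequences, axiomatize frames in which the required crossing points exist, define successor relations on the crossing points, and verify that a structure containing the grid is interpreted. These steps disappear when a position is a pair of points, because the product of two sequences is already a grid. In particular, the set $T$ need not contain the points where its lines cross, and we obtain results 2 and 3 without that assumption.

Several ingredients are taken from earlier work. We reduce from the same three tiling problems as \cite{KMV12}, and these are the only results that we use without proof. The two sequences issuing from a common point, and the appeal to the completeness of $\R$ for the recurrence condition, also come from \cite{KMV12}. Coding a tile by a number of points of the predicate is the device of \cite{KMV13}. Recording information about a pair of points by blocking the segment between them is familiar from point visibility graphs, see for example \cite{Pfender}. The contribution here is to use such segments as the cells of the grid.

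There is also a route through coordinates. The real field can be recovered from $(\R^n,\beta)$, see \cite{Gyssens}, and a predicate can then name the integers. For encodings of arithmetic in logics of regions, see \cite{Davis,NenovPH}. Over $\R^n$ this route reaches all of second-order arithmetic. However, it requires defining parallelism, addition and multiplication and verifying the definitions, and it too relies on crossing points. The argument below only counts points on segments.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:main} gives the construction and proves results 1 and 2. Section~\ref{sec:weak} proves result 3.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logics and theories}

Let $T\subseteq\R^n$. We write $(T,\beta)$ for the set $T$ with the restriction of the Euclidean betweenness relation. The \emph{monadic $\Pi^1_1$-theory} of $(T,\beta)$ consists of the sentences $\forall P_1\dots\forall P_k\,\varphi$ true in $(T,\beta)$, where $\varphi$ is first-order and the $P_i$ range over subsets of $T$. In the \emph{weak} monadic $\Pi^1_1$-theory they range over finite subsets.

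All our reductions are computable many-one reductions, and they produce sentences $\forall P\,\varphi$ with a single predicate $P$. Each lower bound therefore holds equally for the first-order theory of the expansions of $(T,\beta)$ by one predicate, and by infinitely many predicates (finite ones, in the weak case).

\subsection{Betweenness structures}\label{sec:structures}

Let $\beta^*(x,y,z):=\beta(x,y,z)\wedge x\neq y\wedge y\neq z$. We denote by $\seg{x}{z}$ the open segment $\{\,y\in\R^n\mid\beta^*(x,y,z)\,\}$, which is empty if $x=z$. A \emph{line} is always a full line of $\R^n$.

\begin{definition}
A set $T\subseteq\R^n$ is \emph{thick} if it has a subset $U$ such that no line contains $U$, and $U\cap\seg{x}{y}\neq\emptyset$ for all distinct $x,y\in U$.
\end{definition}

Repeated subdivision shows that each of these sets $U\cap\seg{x}{y}$ is infinite. For $n\geq 2$, the space $\R^n$ is thick, and so is every non-collinear set closed under midpoints. The dyadic rational points of the plane form a thick set that omits some crossing points of its lines, such as $(\frac13,\frac13)$.

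We next recall the hypothesis of \cite{KMV12}. A set $F\subseteq\R^n$ is a \emph{linearly regular $2$-dimensional flat} if the following conditions hold.
\begin{enumerate}
\item $F$ is contained in a plane but not in a line.
\item If a line $L$ contains two points of $F$, then $F\cap L$ is dense in $L$.
\item If two distinct such lines meet, then their common point belongs to $F$.
\end{enumerate}
A set $T$ \emph{extends linearly in $2D$} if there are such a set $F$ and an open ball $O$ centred at a point of $F$ with $F\cap O\subseteq T$.

\begin{lemma}\label{lem:thick}
Every set that extends linearly in $2D$ is thick.
\end{lemma}
\begin{proof}
Let $U:=F\cap O$. Since $O$ is convex, condition 2 gives a point of $U$ strictly between any two distinct points of $U$. By condition 1, two distinct lines join the centre of $O$ to other points of $F$. By condition 2, each of them contains a point of $U$ besides the centre. Thus no line contains $U$.
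\end{proof}

\subsection{Tilings}

A \emph{tile} is a square with a colour on each edge, and a \emph{tile set} is a nonempty finite list $S=(t_1,\dots,t_m)$ of tiles. Let $H$ be the set of pairs $(k,l)$ such that the right edge of $t_k$ has the colour of the left edge of $t_l$. Define $V$ in the same way from the top edge of $t_k$ and the bottom edge of $t_l$. An \emph{$S$-tiling} is a function $g:\N^2\to\{1,\dots,m\}$ such that for all $i,j\in\N$,
\[
\bigl(g(i,j),g(i+1,j)\bigr)\in H\qquad\text{and}\qquad\bigl(g(i,j),g(i,j+1)\bigr)\in V.
\]
The tiling is \emph{recurrent} if $g(0,j)=1$ for infinitely many $j$. It is \emph{periodic} if there are $p,q\geq 1$ such that $g(i+p,j)=g(i,j)=g(i,j+q)$ for all $i,j$. A periodic tiling amounts to a tiling of a finite torus.

\begin{theorem}[\cite{Berger}]\label{thm:berger}
The set of tile sets that have a tiling is $\Pi^0_1$-complete.
\end{theorem}
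\begin{theorem}[\cite{Harel}]\label{thm:harel}
The set of tile sets that have a recurrent tiling is $\Sigma^1_1$-complete.
\end{theorem}
\begin{theorem}[\cite{GK}]\label{thm:gk}
The set of tile sets that have a periodic tiling is $\Sigma^0_1$-complete.
\end{theorem}

\section{Undecidable theories of betweenness structures}\label{sec:main}

We first show that any array of natural numbers can be stored in a subset of a thick set. We then write down a formula saying that the stored array is a tiling.

\subsection{Segments and arrays}

\begin{figure}
\centering
\begin{tikzpicture}
\coordinate (o) at (0,0); \coordinate (e) at (8,0); \coordinate (f) at (2,4);
\coordinate (a0) at (2.4,0); \coordinate (a1) at (4.6,0); \coordinate (a2) at (6.2,0);
\coordinate (b0) at (0.6,1.2); \coordinate (b1) at (1.1,2.2); \coordinate (b2) at (1.5,3);
\draw (e) node[right]{$e$} -- (o) node[below left]{$o$} -- (f) node[above]{$f$};
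\foreach \i in {0,1,2}{\foreach \j in {0,1,2}{\draw[gray!55] (a\i) -- (b\j);}}
\draw[thick] (a1) -- (b1);
\foreach \i in {0,1,2}{
  \fill (a\i) circle (2pt) node[below]{$a_{\i}$};
  \fill (b\i) circle (2pt) node[left]{$b_{\i}$};}
\fill ($(a1)!0.42!(b1)$) circle (2pt);
\fill ($(a1)!0.58!(b1)$) circle (2pt);
\end{tikzpicture}
\caption{The cell $\seg{a_1}{b_1}$ stores the number $2$. The markers of the other cells are not shown.}
\label{fig:cells}
\end{figure}

\begin{lemma}\label{lem:array}
Let $T\subseteq\R^n$ be thick. Let $I,J$ be nonempty initial segments of $\N$, possibly $\N$ itself, and let $g:I\times J\to\N$. There are $P\subseteq T$ and $o,e,f\in T$ such that the following conditions hold.
\begin{enumerate}
\item $P\cap\seg{o}{e}=\{\,a_i\mid i\in I\,\}$ and $P\cap\seg{o}{f}=\{\,b_j\mid j\in J\,\}$, where both sequences move strictly away from $o$.
\item The segment $\seg{a_i}{b_j}$ contains exactly $g(i,j)$ points of $P$, for all $i\in I$ and $j\in J$.
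\item If $I$ and $J$ are finite, then so is $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\subseteq T$ witness thickness, and fix non-collinear $o,e,f\in U$. We shall choose points $a_i\in\seg{o}{e}$ and $b_j\in\seg{o}{f}$, and we call the segments $\seg{a_i}{b_j}$ \emph{cells}; see Figure~\ref{fig:cells}. The line through $a_i$ and $b_j$ meets the line $oe$ only in $a_i$, and the line $of$ only in $b_j$. Hence cells are disjoint from these two lines, and distinct cells have at most one common point.

It suffices to choose, in each cell $\seg{a_i}{b_j}$, exactly $g(i,j)$ points of $T$ that lie in no other cell. We call these points \emph{markers}. The set $P$ of all the $a_i$, all the $b_j$ and all the markers then satisfies conditions 1--3.

If $T=\R^n$, take any two sequences moving strictly away from $o$. Each cell is uncountable and only countably many of its points lie in other cells, so the markers can be chosen.

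For general $T$, we add points of $U$ in the order $a_0,b_0,a_1,b_1,\dots$, skipping indices outside $I$ or $J$. We maintain the condition that each marker lies in just one of the cells present. To add $a_i$, consider the finitely many lines that join an existing marker to an existing point $b_j$. Each of them meets the line $oe$ at most once. Choose $a_i$ on none of them, in the infinite set $U\cap\seg{a_{i-1}}{e}$, where $a_{-1}:=o$. The new cells then contain no old marker. Each new cell $\seg{a_i}{b_j}$ contains infinitely many points of $U$, of which only finitely many lie in the other cells present. Choose its $g(i,j)$ markers among the rest. The points $b_j$ are added symmetrically.
\end{proof}

We now describe such arrays in the vocabulary $\{\beta,P\}$. The formulae below may have $o,e,f,a,b$ as additional free variables. Let $\mi{count}_k(x,y)$ be the first-order formula saying that exactly $k$ points $z$ satisfy $Pz\wedge\beta^*(x,z,y)$, and define
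\begin{align*}
A(x)&:=Px\wedge\beta^*(o,x,e),\\
B(y)&:=Py\wedge\beta^*(o,y,f),\\
\mi{next}(x,x')&:=\beta^*(o,x,x')\wedge\mi{count}_0(x,x').
\end{align*}
We also write $A$ and $B$ for the sets defined by the first two formulae. Whatever $P,o,e,f$ may be, each of these sets is linearly ordered by the distance from $o$, and on each of them $\mi{next}$ defines the immediate successor relation. Given a tile set $S$, let
\begin{align*}
\tau_S:={}&A(a)\wedge B(b)\wedge\forall x{\in}A\ \forall y{\in}B\ \exists x'{\in}A\ \exists y'{\in}B\ \Bigl(\mi{next}(x,x')\wedge\mi{next}(y,y')\\
&\qquad\wedge\bigvee_{(k,l)\in H}\bigl(\mi{count}_k(x,y)\wedge\mi{count}_l(x',y)\bigr)\\
&\qquad\wedge\bigvee_{(k,l)\in V}\bigl(\mi{count}_k(x,y)\wedge\mi{count}_l(x,y')\bigr)\Bigr).
\end{align*}
This formula is computable from $S$.

\begin{lemma}\label{lem:tiling}
Let $T\subseteq\R^n$, and let $S$ be a tile set.
\begin{enumerate}
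\item Suppose that $o,e,f,a,b$ satisfy $\tau_S$ in $(T,\beta,P)$. Then $a$ and $b$ begin infinite sequences $a=a_0,a_1,\dots$ and $b=b_0,b_1,\dots$ of consecutive points of $A$ and of $B$, and $g(i,j):=\lvert P\cap\seg{a_i}{b_j}\rvert$ is an $S$-tiling.
\item Suppose that $T$ is thick, and that $P,o,e,f$ are obtained by applying Lemma~\ref{lem:array} to an $S$-tiling. Then $\tau_S$ holds with $a=a_0$ and $b=b_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, $A$ and $B$ are nonempty, so $\tau_S$ gives every point of either set an immediate successor. This defines the two sequences. Immediate successors are unique, so the witnesses for $x=a_i$ and $y=b_j$ are $x'=a_{i+1}$ and $y'=b_{j+1}$. The two disjunctions are then the two tiling conditions at $(i,j)$. For the second claim, $A$ and $B$ consist exactly of the points $a_i$ and $b_j$, and the same witnesses work.
\end{proof}

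\subsection{Lower bounds for the monadic $\Pi^1_1$-theory}

\begin{theorem}\label{thm:general}
If $T\subseteq\R^n$ is thick, and in particular if $T$ extends linearly in $2D$, then the monadic $\Pi^1_1$-theory of $(T,\beta)$ is $\Sigma^0_1$-hard.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tiling}, the sentence $\forall P\,\forall o,e,f,a,b\ \neg\tau_S$ holds in $(T,\beta)$ iff there is no $S$-tiling. Apply Theorem~\ref{thm:berger}, and Lemma~\ref{lem:thick} for the particular case.
\end{proof}

For the main theorem we add one condition: every limit of points of $B$ must be a limit of points $y\in B$ for which $\seg{a}{y}$ carries the first tile.

\begin{theorem}\label{thm:main}
For every $n\geq 2$, the monadic $\Pi^1_1$-theory of $(\R^n,\beta)$ is $\Pi^1_1$-hard.
\end{theorem}
\begin{proof}
Let $R(y):=B(y)\wedge\mi{count}_1(a,y)$. For $X\in\{B,R\}$, define
\[
\mi{lim}_X(c):=\forall u\,\Bigl(\beta^*(o,u,c)\rightarrow\exists y\,\bigl(X(y)\wedge\beta^*(u,y,c)\bigr)\Bigr).
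\]
For $c\neq o$, this says that points of $X$ accumulate at $c$ within $\seg{o}{c}$. Let
\[
\rho:=\forall c\,\bigl(\mi{lim}_B(c)\rightarrow\mi{lim}_R(c)\bigr).
\]
We show that $\tau_S\wedge\rho$ is satisfiable in some $(\R^n,\beta,P)$ iff there is a recurrent $S$-tiling.

Suppose that $\tau_S\wedge\rho$ holds, and take $a_i$, $b_j$ and the tiling $g$ from Lemma~\ref{lem:tiling}(1). The points $b_j$ move strictly away from $o$ within $\seg{o}{f}$, so they converge to a point $c\in\R^n$. Then $\mi{lim}_B(c)$ holds, and hence so does $\mi{lim}_R(c)$. Thus for every $j$, the segment $\seg{b_j}{c}$ contains a point of $R$. Since the sequence consists of consecutive points of $B$ and converges to $c$, the only points of $B$ in this segment are $b_{j+1},b_{j+2},\dots$. Therefore $g(0,j')=1$ for some $j'>j$, and $g$ is recurrent.

Conversely, apply Lemma~\ref{lem:array} to a recurrent $S$-tiling, and let $a=a_0$ and $b=b_0$. Then $\tau_S$ holds by Lemma~\ref{lem:tiling}(2). The set $B$ is the range of the strictly monotone sequence $(b_j)$, and $R$ is the range of an infinite subsequence. If $c=o$, then $\mi{lim}_R(c)$ holds vacuously. If $c\neq o$ and $\mi{lim}_B(c)$ holds, then $c$ is the limit of $(b_j)$. The subsequence approaches the same limit within $\seg{o}{c}$, so again $\mi{lim}_R(c)$ holds. Thus $\rho$ holds.

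Consequently $\forall P\,\forall o,e,f,a,b\ \neg(\tau_S\wedge\rho)$ is true in $(\R^n,\beta)$ iff there is no recurrent $S$-tiling. Apply Theorem~\ref{thm:harel}.
\end{proof}

\begin{corollary}
For $n\geq 2$, the first-order theory of the class $\{\,(\R^n,\beta,P)\mid P\subseteq\R^n\,\}$ is $\Pi^1_1$-hard, and hence not arithmetical.
\end{corollary}

\section{Lower bounds for the weak monadic $\Pi^1_1$-theory}\label{sec:weak}

For finite predicates, we let the first point of each side be the successor of the last.

\begin{theorem}\label{thm:weak}
If $T\subseteq\R^n$ is thick, and in particular if $T$ extends linearly in $2D$, then the weak monadic $\Pi^1_1$-theory of $(T,\beta)$ is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
Obtain $\tau_S^\circ$ from $\tau_S$ by replacing $\mi{next}(x,x')$ and $\mi{next}(y,y')$ with
\begin{align*}
&\mi{next}(x,x')\vee\bigl(\mi{count}_0(x,e)\wedge\mi{count}_0(o,x')\bigr)\quad\text{and}\\
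&\mi{next}(y,y')\vee\bigl(\mi{count}_0(y,f)\wedge\mi{count}_0(o,y')\bigr),
\end{align*}
respectively. When $A$ and $B$ are finite and nonempty, these formulae define cyclic permutations $s_A$ of $A$ and $s_B$ of $B$.

Suppose that $\tau_S^\circ$ holds with $P$ finite, and put $a_i:=s_A^i(a)$ and $b_j:=s_B^j(b)$. The witnesses for $x=a_i$ and $y=b_j$ are $a_{i+1}$ and $b_{j+1}$. Hence $g(i,j):=\lvert P\cap\seg{a_i}{b_j}\rvert$ is an $S$-tiling, and it has the periods $\lvert A\rvert$ and $\lvert B\rvert$.

Conversely, let $g$ be an $S$-tiling with periods $p$ and $q$. Apply Lemma~\ref{lem:array} to the restriction of $g$ to $\{0,\dots,p-1\}\times\{0,\dots,q-1\}$. The resulting set $P$ is finite, and $\tau_S^\circ$ holds with $a=a_0$ and $b=b_0$. The witnesses for $a_i$ and $b_j$ are $a_{(i+1)\bmod p}$ and $b_{(j+1)\bmod q}$.

Thus $\forall P\,\forall o,e,f,a,b\ \neg\tau_S^\circ$ belongs to the weak monadic $\Pi^1_1$-theory of $(T,\beta)$ iff there is no periodic $S$-tiling. Apply Theorem~\ref{thm:gk}, and Lemma~\ref{lem:thick} for the particular case.
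\end{proof}

\begin{corollary}
If $T\subseteq\R^n$ is thick, then the class of expansions of $(T,\beta)$ by one finite unary predicate has an undecidable first-order theory.
\end{corollary}

\section{Conclusions}

We have derived the three lower bounds of Kuusisto, Meyers and Virtema, in their one-predicate form, from a single lemma that stores an array of numbers on segments. The geometric input is that two distinct lines meet at most once, and that a segment can always be subdivided. The $\Pi^1_1$-hardness result needs one further fact, the convergence of bounded monotone sequences.

The argument also limits where decidable cases can be found. Removing crossing points from the plane does not help as long as a thick set remains, and neither does restricting attention to one finite predicate. A decidable logic of regions over a thick set must therefore restrict the formulae, or else exclude some finite sets from its regions.

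\end{document}
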